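# Global existence on the whole space for weakly unstable reaction-diffusion systems with a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasilinear reaction-diffusion systems with one conservation law near a parameter value at which their line of homogeneous equilibria first loses stability. The instability may be a supercritical long wave Hopf instability, a supercritical Turing instability, or an instability of Cahn-Hilliard type. We prove that all solutions starting in a fixed ball of bounded functions exist globally and stay small. Neither periodicity, nor spatial decay, nor a gradient structure is assumed. For periodic solutions we obtain an absorbing ball of the natural size, uniformly in the period. The main tool is a strong maximum principle, which holds although the systems have no comparison principle.

## 1 Introduction

This paper is about small bounded solutions $U=(u,v)\in\mathbb R^d\times\mathbb R$ of

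$$\partial_tu=D(U)\Delta U+\sum_{i=1}^n\Gamma(U)[\partial_iU,\partial_iU]+f(U),\tag{1}$$

$$\partial_tv=\Delta g(U),\tag{2}$$

where $x\in\mathbb R^n$. The matrix $D$, the bilinear map $\Gamma$, and the functions $f$, $g$ depend smoothly on $U$ and on a finite-dimensional parameter $\alpha$. We write $|\alpha|=\varepsilon^2$. We assume $f(0,v)=0$, so that $U_m=(0,m)$ is an equilibrium for every $m$. At $U=0$, $\alpha=0$ we assume that $J=\partial_uf$ is invertible and that all eigenvalues of $\mathbf D=\binom{D}{g'}$ have positive real part.

Every parabolic system $\partial_t\rho=\Delta\Phi(\rho)+R(\rho)$ with a linear conservation law $\ell\cdot R=0$ has this form near an equilibrium at which $0$ is a simple eigenvalue of $R'$. One takes $v=\ell\cdot\rho$ and straightens the curve of equilibria.

The linearization at $U_m$ has the symbol
$$L(k)=\operatorname{diag}(J,0)-|k|^2\mathbf D ,$$
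which depends on $(m,\alpha)$. The conservation law produces the eigenvalue curve
$$\lambda_0(k)=-b|k|^2+\mathcal O(|k|^4),\qquad b=b(m,\alpha)=\partial_vg(0,m).$$

**(Spec)** For $m=0$, $\alpha=0$ one of the following holds.

* **(H)** We have $b>0$, and $L(0)$ has simple eigenvalues $\pm i\omega_c$ with $\omega_c>0$. The curve through $i\omega_c$ is $\lambda_1(k)=i\omega_c-a_0|k|^2+\dots$, with $\operatorname{Re}a_0>0$. If $n\ge3$, we require $(n-2)|\operatorname{Im}a_0|<2\sqrt{n-1}\operatorname{Re}a_0$. We set $k_c=0$.
* **(T)** We have $n=1$ and $b>0$, and $L(\pm k_c)$ has the simple eigenvalue $0$ for some $k_c>0$. The associated curve is $\lambda_1(k)=-a_0(k-k_c)^2+\dots$, with $a_0>0$. We set $\omega_c=0$.
* **(C)** We have $n\le2$ and $\lambda_0(k)=-\kappa|k|^4+\dots$, with $\kappa>0$.

Apart from these critical eigenvalues and $\lambda_0(0)=0$, all eigenvalues of all $L(k)$ have negative real part.

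The stability of $U_m$ is decided by the sign of a smooth function $\Lambda(m,\alpha)$. In cases (H) and (T) it is the maximum of $\operatorname{Re}\lambda_1$ near $k_c$. In case (C) it is $-b$. Our second assumption says that, at $\alpha=0$, the neighbors of the origin on the line of equilibria are still stable.

**(First)** There is a $c>0$ with $\Lambda(m,0)\le-cm^2$ for small $m$.

This is the generic way for a line of stable equilibria to acquire an unstable segment. It implies
$$\Lambda(m,\alpha)\le C\varepsilon^2-cm^2.\tag{3}$$
In cases (H) and (T) it also implies that $a_2=\partial_m\lambda_1(k_c)$ has zero real part.

In these two cases we need the Landau coefficient. For $\alpha=0$ expand the right-hand side of (1)-(2) as $LU+\mathcal N_2(U,U)+\mathcal N_3(U,U,U)+\dots$, with symmetric multilinear expressions. Let $r_1,\ell_1$ be right and left critical eigenvectors with $\ell_1r_1=1$, and put $\Theta=e^{i(k_cx+\omega_ct)}$ and $\psi=\Theta r_1$. Define $w_2\in\Theta^2\mathbb C^{d+1}$ and $w_0\in\mathbb R^d\times\{0\}$ by
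$$(\partial_t-L)w_2=\mathcal N_2(\psi,\psi),\qquad -Lw_0=2\mathcal N_2(\psi,\bar\psi),$$
and define $a_3$ by
$$-a_3\Theta=\ell_1\big[3\mathcal N_3(\psi,\psi,\bar\psi)+2\mathcal N_2(\psi,w_0)+2\mathcal N_2(\bar\psi,w_2)\big].\tag{4}$$

**(Coeff)** In cases (H) and (T) we have $\operatorname{Re}a_3>0$. Nothing is required in case (C).

**Example 1.1.** Take the Brusselator with equal diffusion coefficients and parameters $\mathsf a=1+v$, $\mathsf b=2+2v+\alpha$:
$$\begin{aligned}\partial_tu_1&=\Delta u_1+(\mathsf b-1)u_1+\mathsf a^2u_2+q,\\ \partial_tu_2&=\Delta u_2-\mathsf bu_1-\mathsf a^2u_2-q,\\ \partial_tv&=\Delta(d_vv+g_0(U)).\end{aligned}$$
Here $q=(\mathsf b/\mathsf a)u_1^2+2\mathsf au_1u_2+u_1^2u_2$, $d_v>0$, and $g_0=\mathcal O(|U|^2)$ is arbitrary. Then $\Lambda=(\alpha-m^2)/2$ and $a_0=1$. The Hopf bifurcation of the Brusselator is supercritical, so our assumptions hold in every dimension.

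**Example 1.2.** Two-component models for cell polarity have the form
$$\partial_t\rho_1=d_1\Delta\rho_1+R(\rho),\qquad\partial_t\rho_2=d_2\Delta\rho_2-R(\rho).$$
Suppose that $J<0$ and that $b(\cdot,0)$ has a nondegenerate minimum with value $0$ at $m=0$. There $\operatorname{tr}L(k)<0$ and $\det L(k)=d_1d_2|k|^4$. Hence (C) and (First) hold for $n\le2$, with no further condition on $R$.

We write $|U|=\max(|u|,|v|)$, and we denote the Hölder space $C_b^{2+1/2}(\mathbb R^n)$ by $\mathcal X$.

**Theorem 1.3.** *Assume (Spec), (First) and (Coeff). There are $\delta_0,K>0$ such that the following holds for all $\varepsilon\le\delta_0$ and all initial conditions with $\|U^0\|_{\mathcal X}\le\delta_0^2$.*

*a) The solution of (1)-(2) exists for all $t\ge0$, and*
$$\sup_{t\ge0}\|U(t)\|_{L^\infty}\le K\big(\varepsilon+\|U^0\|_{\mathcal X}^{1/2}\big).$$

*b) In cases (H) and (T), $\ \limsup_{t\to\infty}\|u(t)\|_{L^\infty}\le K\varepsilon$.*

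*c) If $U^0$ is periodic with respect to any lattice and $v^0$ has mean value $\bar v$, then in all three cases*
$$\limsup_{t\to\infty}\|U(t)-U_{\bar v}\|_{L^\infty}\le K\varepsilon .$$

The constants depend neither on $\varepsilon$ nor on the lattice. The order $\varepsilon$ is that of the bifurcating patterns.

The mechanism is the following maximum principle. A solution is called *small* if $\|U(t)\|_{\mathcal X}\le\eta_0$ throughout its time interval, with $\eta_0$ fixed in Section 3.1. It is called *ancient* if it is defined for all $t\le0$.

**Theorem 1.4.** *Under the same assumptions there are $M_*,K>0$ with the following property. If a small ancient solution satisfies $|U|\le M=|U(0,0)|$ with $K\varepsilon<M\le M_*$, then $U\equiv U_M$ or $U\equiv U_{-M}$.*

**Remark 1.5.** Without a conservation law, global existence near onset on the real line is obtained by combining attractivity, approximation, and the absorbing ball of the Ginzburg-Landau equation [S94, MS95, S98]. With a conservation law the amplitude system [MC00] has an unbounded family of equilibria and so has no absorbing ball.

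The closest earlier result, and our starting point, is due to Gauss, Logioti, Schneider and Zimmermann [GLSZ24]. They treat semilinear systems in case (H) with $n=1$, spatial period $2\pi/\varepsilon$, and data of size $(u,v)=\mathcal O(\varepsilon,\varepsilon^2)$. They leave open the problem on the real line and the quasilinear case.

Theorem 1.3 solves both problems at a first instability. Their theorem does not assume (First), and so it is not contained in ours. See Section 6.

**Remark 1.6.** For quasilinear systems, Belin and Schneider [BS26] justify the Ginzburg-Landau approximation for non-decaying solutions on time intervals of length $\mathcal O(\varepsilon^{-2})$. In case (C) the Cahn-Hilliard equation is the formal amplitude equation, cf. [FT23, RMS24]. For that equation itself, with a nonlinearity which is linear at infinity, a sup-norm bound was proved by Caffarelli and Muler [CM95].

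**Remark 1.7.** The idea of the proof is to look at a space-time maximum $M\gg\varepsilon$ of $v$. The deficit $w=M-v$ is nonnegative and approximately solves $\partial_Tw=\Delta(\gamma w)$, with $\gamma$ between two positive constants. The errors are controlled *relative to $w$ itself*. A sign-changing test function then bounds a weighted integral of $w$ over the whole past by its integral near the maximum point. After normalization, $w$ therefore converges to a nontrivial nonnegative ancient solution of a linear equation which vanishes at one point. No such solution exists.

Several ingredients are classical. Rescaling combined with Liouville theorems goes back to [GS81]. Mode filters and normal forms are used as in [S98, GLSZ24]. The Gaussian part of our test function is the usual barrier of Krylov-Safonov theory, and duality arguments for $\partial_Tw=\Delta(\gamma w)$ are familiar from [P10]. We also use Campanato's iteration and the $L^q$-estimate of [DGL94].

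The **plan of the paper** is this. Section 2 treats the limit equations, and Section 3 fixes the analytic setting. Section 4 states the attractivity results. Both theorems are proved in Section 5, and Section 6 discusses their scope. The appendices contain the remaining proofs.

**Notation.** For $Z=(X,T)$ let $\langle Z\rangle=1+|X|+|T|^{1/2}$. This weight is submultiplicative. We set $Q_R=\{|X|<R\}\times(-R^2,0]$, $Q_R(Z)=Z+Q_R$, and
$$[y]_{p,\beta}=\sup_{R\ge1}R^{-\beta}\Big(|Q_R|^{-1}\int_{Q_R}|y|^p\,dZ\Big)^{1/p}.$$
Unless stated otherwise, $y$ is taken to be zero where it is not defined. Exponents $p$ lie in $[2,\infty)$.

## 2 Analysis of the limit equations

All equations in this section are posed on $\mathbb R^n\times(-\infty,0]$, in the sense of distributions.

**Lemma 2.1.** *Let $a_0$ and $n$ be as in (H) or (T). Let $\operatorname{Re}a_2=0$, $\operatorname{Re}a_3>0$, and $\rho\le0\le\tau$ with $(\rho,\tau)\ne(0,0)$. Suppose that $B$ is real, that $[A]_{p,\beta}+[B]_{p,\beta}<\infty$ for some $\beta$ and all $p$, and that*
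$$\partial_TA=a_0\Delta A+(\rho+a_2B)A-\tau a_3|A|^2A.\tag{5}$$
*Then $A=0$.*

**Lemma 2.2.** *Let $n\le2$ and $\kappa,b_2>0$. Every bounded solution of*
$$\partial_TV=-\kappa\Delta^2V+\tfrac13b_2\Delta(V^3)\tag{6}$$
*is constant.*

**Proofs.** See Appendix C. ∎

**Lemma 2.3.** *Let $b_*>0$ and $\kappa_*\ge0$. Every nonnegative, polynomially bounded solution of*
$$\partial_Th=b_*\Delta h-\kappa_*\Delta^2h\tag{7}$$
*is constant.*

**Proof.** Let $\zeta$ be a Schwartz function whose Fourier transform has compact support away from $0$. Under the semigroup of (7), $\zeta$ decays exponentially in every Schwartz seminorm. Sending the initial time to $-\infty$ gives $\int h(\cdot,T)\zeta=0$.

Hence $h(\cdot,T)$ is a polynomial of bounded degree. The generator is nilpotent on such polynomials, so $h$ is a polynomial in $(X,T)$. Its leading part with respect to the scaling $(RX,R^2T)$ is nonnegative and solves $\partial_Th=b_*\Delta h$. If its degree were positive, it would vanish at the origin. This contradicts the strong maximum principle for the heat equation. ∎

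The next lemma provides the test function. It has to change sign, because a nonnegative subsolution of this kind would have Gaussian tails.

**Lemma 2.4.** *Let $0<\gamma_-\le\gamma_+$ and $N\ge4+n\gamma_+/\gamma_-$. There is a smooth function $G$ on $\{T\le0\}$ with $G(\cdot,0)=0$ and $|\nabla^lG|\le C_l\langle Z\rangle^{2-N-l}$ such that*
$$\partial_TG+\gamma\Delta G\ge\langle Z\rangle^{-N}-C\mathbf 1_{Q_1}\qquad\text{for all }\gamma\in[\gamma_-,\gamma_+].\tag{8}$$

**Proof.** Put $S=-T$ and $\varrho^2=|X|^2+S$, and let
$$G_1=-S\varrho^{-N},\qquad G_2=S^{1-N/2}e^{-|X|^2/(4\gamma_-S)}.$$
We have $(\partial_T+\gamma\Delta)G_1=\varrho^{-N}+\mathcal O(S\varrho^{-N-2})$. This is at least $-C\varrho^{-N}$ everywhere, and at least $\varrho^{-N}/2$ where $S\le\theta\varrho^2$, for a small $\theta>0$. Next,
$$(\partial_T+\gamma\Delta)G_2=\Big(\frac N2-1-\frac{n\gamma}{2\gamma_-}+\frac{(\gamma-\gamma_-)|X|^2}{4\gamma_-^2S}\Big)\frac{G_2}S\ge\frac{G_2}S,$$
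and $G_2/S\ge c\varrho^{-N}$ where $S\ge\theta\varrho^2$.

For large $C_0$ we therefore have $(\partial_T+\gamma\Delta)(2G_1+C_0G_2)\ge\varrho^{-N}$. The function $2G_1+C_0G_2$ is smooth away from the origin, vanishes at $T=0$, and is parabolically homogeneous of degree $2-N$. We multiply it by a cut-off which vanishes near the origin and equals $1$ outside $Q_1$. ∎

## 3 Some preparations

### 3.1 Small solutions

We use the Schauder theory of parabolic systems [LSU68, Chapter VII]. Together with the contraction principle it gives an $\eta_0>0$ such that, for small $\alpha$ and $\|U^0\|_{\mathcal X}\le\eta_0$, there is a unique solution in the parabolic Hölder class on $[0,2]$. It satisfies
$$\|U(t)\|_{\mathcal X}\le C\|U^0\|_{\mathcal X}\quad(0\le t\le2),\qquad\|U(t)\|_{C^l_b}\le C_l\|U^0\|_{\mathcal X}\quad(1\le t\le2).$$

Since $\|U\|_{\mathcal X}^2\le C\|U\|_{L^\infty}\|U\|_{C^5_b}$, there is an $\eta_1>0$ with the following property. If $\|U^0\|_{\mathcal X}\le\eta_1$, the solution can be continued, and is small, as long as $|U|\le\eta_1$. So only the sup-norm has to be controlled. By the Arzelà-Ascoli theorem, sequences of translates of a small solution have subsequences which converge locally uniformly to small solutions.

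For a small solution starting at $t_-$, the difference $W=U-U_m$ solves a homogeneous linear parabolic system. For $t\ge t_-+1$ all derivatives of its coefficients are bounded. The interior estimates give
$$|\nabla^lW(x,t)|\le C_l\|W\|_{L^2(Q_1(x,t))}\qquad(t\ge t_-+2),\tag{9}$$
where the cylinder is taken in the unscaled variables.

### 3.2 The mode filters

Fix small $(m,\alpha)$ and write $\partial_tW=LW+\mathcal N$. The last component of $\mathcal N$ is $\Delta g_2$, where
$$g_2=g(U)-g(U_m)-g'(U_m)W.$$

The index $j$ runs through $\{0,\pm1\}$ in cases (H) and (T), and equals $0$ in case (C). The mode $-1$ is the complex conjugate of the mode $1$. Let $r_j(k),\ell_j(k)$ be smooth right and left eigenvectors for $\lambda_j(k)$ near $jk_c$, with $\ell_jr_j=1$. We take $r_0,\ell_0$ to be real smooth functions of $|k|^2$, with $r_0(0)=\mathbf e=(0,1)$ and $\ell_0(0)=\mathbf e^T$.

Let $\chi,\tilde\chi$ be radial cut-offs with small fixed supports, such that $\chi=1$ near $0$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. We identify symbols with Fourier multipliers, and we cut off $r_j$ and $\lambda_j$ by $\tilde\chi(k-jk_c)$. Set
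$$e_j=\chi(k-jk_c)\ell_j(k),\qquad E_s=I-\sum_jr_je_j,\qquad c_j=e_jW,\qquad s=E_sW.$$
Then $W=\sum_jr_jc_j+s$, and
$$\partial_tc_j=\lambda_jc_j+e_j\mathcal N,\qquad\partial_ts=Ls+E_s\mathcal N.$$

The letter $\mathcal S$ stands for any multiplier whose symbol stays in a bounded subset of $C_c^\infty$. The conservation law gives
$$e_0=\chi\mathbf e^T+\Delta\mathcal S,\qquad r_0c_0=\mathbf ec_0+\Delta\mathcal Sc_0,\qquad e_0\mathcal N=\Delta H,\quad H=\chi g_2+\mathcal S\mathcal N.\tag{10}$$

By (Spec) and parabolicity, the kernel $\mathcal K_s$ of $e^{tL}E_s$ satisfies
$$\int(1+|x|)^l|\mathcal K_s(x,t)|\,dx\le C_le^{-ct}\qquad(t>0).\tag{11}$$
For $t\le1$ this follows from the Gaussian bounds for $e^{tL}$. For $t\ge1$ it follows because each derivative of the symbol is bounded by $Ce^{-ct(1+|k|^2)}$.

### 3.3 The slow variables

Let $\nu=2$ in cases (H) and (T), and $\nu=4$ in case (C). For small $\delta$ with $|m|\le C\delta$ and $\varepsilon\le\delta$ we set
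$$X=\delta x,\qquad T=\delta^\nu t.$$
In cases (H) and (T) let $k_1$ be the maximizer of $\operatorname{Re}\lambda_1$ and let $\omega=\operatorname{Im}\lambda_1(k_1)$. From now on $\Theta=e^{i(k_1x+\omega t)}$. We have $\nabla\lambda_1(k_1)=0$, since $\lambda_1$ is even in case (H) and real in case (T).

The rescaled symbols
$$\mathcal L_0(\xi)=\delta^{-\nu}\lambda_0(\delta\xi),\qquad\mathcal L_1(\xi)=\delta^{-2}\big(\lambda_1(k_1+\delta\xi)-i\omega\big),$$
here taken without cut-off, have real part at most $C-c|\xi|^\nu$ on the support of $\tilde\chi(\delta\xi)$. Put $\varrho=\delta+T^{1/\nu}$. After the substitution $\xi\mapsto\xi/\varrho$, the functions $\tilde\chi(\delta\xi)e^{T\mathcal L_j}$ with $0<T\le T_0$ form a bounded set of Schwartz functions. So their kernels satisfy
$$|\partial_T^i\nabla_X^l\mathcal K|\le C\varrho^{-n-l-\nu i}(1+|X|/\varrho)^{-\beta}\qquad\text{for all }i,l,\beta.\tag{12}$$

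**Lemma 3.1.** *If $\delta$ is small, $\varepsilon\le\delta$ and $\|U^0\|_{\mathcal X}\le\delta^2$, then $|U|\le C\delta^2$ for $t\le c\delta^{-\nu}$.*

**Proof.** Take $m=0$ and $Y(t)=\delta^2+\sup_{t'\le t}\|U(t')\|_{L^\infty}$. By Section 3.1, $|\mathcal N|+|H|\le CY^2$. The variation of constants formula and (10)-(12) give
$$Y\le C\delta^2+C(1+t^{2/\nu})Y^2\qquad(t\le\delta^{-\nu}).$$
The claim follows by continuity. ∎

We shall argue with sequences of small solutions, suppressing the sequence index. They are defined for $t_-\le t\le0$, where $t_-=-\infty$ is allowed, and they always satisfy
$$\delta\to0,\qquad\varepsilon/\delta\to0,\qquad\sup|U|\to0,\qquad T_-:=\delta^\nu t_-\to-\infty.\tag{13}$$
Estimates are meant to hold for all sufficiently late members of the sequence.

We write $y=O(\sigma)$ if for all $p$ and $T_0$ there is a $\beta$ such that $(1+|X|)^{-\beta}y/\sigma$ is bounded in $L^p(\mathbb R^n\times(-T_0,0),dZ)$. We write $y=O_\infty(\sigma)$ if this holds with $p=\infty$. The symbol $o(\sigma)$ is defined analogously. These orders multiply under products, and they are preserved by the operators $\mathcal S$.

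**Lemma 3.2.** *Let $y=O(1)$ solve $\partial_Ty=\mathcal L_jy+F_1+\Delta_XF_2$, all functions having Fourier support in that of $\chi(\delta\xi)$. Let $F_1=O(1)$. Let $F_2=O_\infty(1)$ if $\nu=4$, and $F_2=O_\infty(\delta^{1/2})$ if $\nu=2$. Then $y=O_\infty(1)$, and a subsequence converges locally uniformly on $\{T\le0\}$.*

**Proof.** With a cut-off $\zeta(T)$ which equals $1$ on $[-T_0,0]$, we have
$$\zeta y=\mathcal K*(\zeta F_1+\zeta'y)+\Delta_X\mathcal K*(\zeta F_2).$$
By (12), on bounded time intervals the kernels $\mathcal K\mathbf 1_{T>0}$ form a precompact set in polynomially weighted $L^{p'}$, if $p$ is large. For $\nu=4$ the same holds for $\Delta_X\mathcal K$ in weighted $L^1$. These convolutions are therefore $O_\infty(1)$ and locally equicontinuous. For $\nu=2$ the weighted $L^1$-norm of $\Delta_X\mathcal K$ is at most $C|\log\delta|$, so the last term tends to zero. ∎

## 4 Attractivity relative to an equilibrium

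The results of this section describe $U-U_m$ relative to its own size $\sigma$. It is essential that $\sigma$ may be arbitrarily small compared with $\delta$. Fix $0\le\phi\in C_c^\infty(\operatorname{int}Q_1)$ with $\int\phi=1$.

**Lemma 4.1.** *In cases (H) and (T) assume (13) and $|u|\le\sigma\le\delta$. If $t_-$ is finite, assume also $\|U(t_-)\|_{\mathcal X}\le\sigma^2$. Then, for $m=\int\phi v\,dZ$ and every $p$,*
$$[W]_{p,1/4}\le C_p\sigma,\qquad[c_0]_{p,1/2}\le C_p\delta^2.$$

**Lemma 4.2.** *In cases (H) and (T) assume (13), $\sigma>0$, and $c\delta\le\sigma+|m|\le C\delta$. Suppose that, for some $\beta$ and all $p$,*
$$[W]_{p,\beta}\le C_p\sigma,\qquad[c_0]_{p,\beta}\le C_p\delta^2.$$
*Then a subsequence of $W/\sigma$ converges locally uniformly on $\{T\le0\}$ to $(0,h)$, where $\partial_Th=b(0,0)\Delta h$.*

**Proofs.** See Appendix A. ∎

The next proposition has the same form in all three cases. Take $m=\delta$, so that $W=U-U_\delta$, and put $w=\delta-v$. For a fixed $N$ let
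$$W^*(Z)=\sup\big\{\langle Z'-Z\rangle^{-2N}|W(Z')|:\ T_-<T'\le T\big\}.$$

**Proposition 4.3.** *Assume (13) and $|U|\le\delta$. If $t_-$ is finite, assume also $\|U(t_-)\|_{\mathcal X}\le\delta^2$.*

*a) Let $Z_*$ be any sequence of points with $T_*\ge T_-/2$ and $W^*(Z_*)>0$. Then a subsequence of $W(Z_*+\cdot)/W^*(Z_*)$ converges locally uniformly on $\{T\le0\}$ to a function $(0,-h)$.*

*b) For $T\ge T_-/2$,*
$$\partial_Tw=\Delta_X(\gamma w+y_1)+\Delta_X^2y_2,\tag{14}$$
*where $\gamma_-\le\gamma(Z)\le\gamma_+$, $|y_1|\le\theta W^*$ with numbers $\theta\to0$, and $|y_2|\le CW^*$. The constants $\gamma_\pm>0$ depend only on the system.*

*c) If $v(0,0)=\delta$ and $Z_*=0$, then $h$ solves an equation of the form (7).*

**Proof.** Case (C) is treated in Appendix B. In cases (H) and (T) move $Z_*$ to the origin, and put $\sigma=W^*(Z_*)\le2\delta$ and $m'=\int\phi v\,dZ$. Then $|m'-\delta|\le C\sigma$. Hence
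$$c\delta\le\sigma+|m'|\le3\delta,\qquad|U-U_{m'}|\le C\sigma\langle Z\rangle^{2N}.$$
Lemma 4.1, with $\delta$ in place of $\sigma$, bounds the mode $c_0$ belonging to the level $m'$. So Lemma 4.2 applies at this level. Since $(m'-\delta)/\sigma$ is bounded, a) and c) follow.

As the points $Z_*$ were arbitrary, a) shows that $|u|/W^*\to0$ uniformly for $T\ge T_-/2$. Equation (2) is then (14), with
$$\gamma w=g(0,\delta)-g(0,v),\qquad y_1=g(0,v)-g(u,v),\qquad y_2=0.$$
Here $\gamma\to b(0,0)>0$ uniformly. ∎

## 5 The maximum principle and the global existence result

**Proposition 5.1.** *There is no sequence as in Proposition 4.3 which satisfies $|U(0,0)|=\delta$ and one of the following two conditions:*

*(i) $t_-=-\infty$, and $U$ is neither $U_\delta$ nor $U_{-\delta}$;*

*(ii) $t_-$ is finite, and $|U|\le\delta(1-c|T_-|^{-2})$ at $Z=(0,-1)$, with a fixed $c>0$.*

**Proof.** Suppose that such a sequence exists. By Proposition 4.3 a), $u(0,0)/\delta\to0$. Hence $|v(0,0)|=\delta$. Our assumptions are invariant under $v\mapsto-v$, so we may assume $v(0,0)=\delta$. Then $w\ge0$ and $w(0)=0$.

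Fix $N\ge\max(n+8,\,4+n\gamma_+/\gamma_-)$ and set
$$\sigma=W^*(0),\qquad\eta=\delta|T_-|^{-3},\qquad I_l=\int_{T_-<T<0}\langle Z\rangle^{-l}w\,dZ.$$
In case (i) we have $\sigma>0$ and $\eta=0$. In case (ii) we have $\sigma\ge c\delta|T_-|^{-2}$. In both cases $\eta/\sigma\to0$.

*Step 1: $w$ controls all of $W$.* We claim that there is a $C$ with
$$|W(Z)|\le C\int_{Q_1(Z)}w+\tfrac12W^*(Z)\qquad(T\ge T_-/2).\tag{15}$$
Otherwise, along a subsequence, (15) fails at points $Z_*$ with constants tending to infinity. Proposition 4.3 a) then gives a continuous $h\ge0$ with $h(0)\ge1/2$ and $\int_{Q_1}h=0$, which is impossible.

Now let $T\ge T_-/4$. In the definition of $W^*(Z)$, the points with $T'<T_-/2$ contribute at most $C\delta|T_-|^{-N}\le C\eta$. At the other points we use (15) and $\langle Z'-Z\rangle^{-2N}W^*(Z')\le W^*(Z)$. This gives
$$W^*(Z)\le C\int\langle Z'-Z\rangle^{-2N}w(Z')\,dZ'+C\eta.$$
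For $l\in\{N,N+2\}$ we have $l>n+2$ and $2N-l>n+2$. Therefore
$$\sigma\le CI_N+C\eta,\qquad\int_{T>T_-/4}\langle Z\rangle^{-l}W^*\,dZ\le CI_l+C\eta.\tag{16}$$

*Step 2: the distant past is controlled by a bounded cylinder.* We test (14) with the function $G$ of Lemma 2.4. There is no boundary term at $T=0$.

If $T_-$ is finite, we first multiply $G$ by a smooth function of $T/T_-$ which equals $1$ for $T\ge T_-/8$ and $0$ for $T\le T_-/4$. Since $w,W^*\le2\delta$, the region $T<T_-/8$ contributes at most $C\delta|T_-|^{(n+2-N)/2}\le C\eta$ to each integral. This includes the term with the derivative of the cut-off.

Up to such errors,
$$\int w\,(\partial_TG+\gamma\Delta G)\,dZ=-\int\big(y_1\Delta G+y_2\Delta^2G\big)\,dZ.$$
Using $w\ge0$, (8) and (16), we obtain
$$I_N\le C\int_{Q_1}w+C\theta I_N+CI_{N+2}+C\eta.$$
Moreover, $I_{N+2}\le R^{-2}I_N+\int_{Q_R}w$, and $I_N$ is finite. We fix $R$ large and use $\theta\to0$ to absorb the multiples of $I_N$. With (16) this gives
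$$\sigma\le C\int_{Q_R}w\,dZ+C\eta.\tag{17}$$

*Step 3: the limit.* By Proposition 4.3 a) and c), a subsequence of $w/\sigma$ converges locally uniformly to a solution $h$ of (7). It satisfies $0\le h\le\langle Z\rangle^{2N}$ and $h(0)=0$. Lemma 2.3 gives $h=0$. But (17) gives $\int_{Q_R}h>0$, a contradiction. ∎

**Proof of Theorem 1.4.** If the theorem failed for $M_*\to0$ and $K\to\infty$, the choice $\delta=M$ would produce a sequence satisfying (i). ∎

**Proof of Theorem 1.3.** a) Put $\delta_1=\varepsilon+\|U^0\|_{\mathcal X}^{1/2}$, which we may assume to be positive. Suppose that a) fails along a sequence with $K\to\infty$ and $K\delta_0\to0$. Let $M_0=K\delta_1/2$ and
$$M(t)=M_0\Big(2-\frac1{1+M_0^\nu t}\Big).$$
By Section 3.1 there is a first time $t_0$ with $\|U(t_0)\|_{L^\infty}=M(t_0)=:\delta$. We have $M_0\le\delta\le2M_0$. Lemma 3.1 gives $t_0\ge c\delta_1^{-\nu}$, so $\delta^\nu t_0\to\infty$.

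Replacing $U$ by a limit of spatial translates, we may assume that $|U(0,t_0)|=\delta$. Since $M$ is increasing, $|U|\le\delta$ for $t\le t_0$. Also $\|U^0\|_{\mathcal X}\le\delta^2$, and
$$M(t_0)-M(t_0-\delta^{-\nu})\ge\delta^{-\nu}M'(t_0)\ge c\delta(\delta^\nu t_0)^{-2}.$$
After moving $t_0$ to $0$ we have a sequence satisfying (ii). This contradicts Proposition 5.1.

b) Let $\sigma=\limsup_{t\to\infty}\|u(t)\|_{L^\infty}$. A limit of translates is a small ancient solution with $|u|\le\sigma=|u(0,0)|$. If b) fails for all choices of $\delta_0$ and $K$, then by a) there is a sequence of such solutions with $\sup|U|\to0$, $\sigma>0$ and $\varepsilon/\sigma\to0$.

The mean $m(\delta)=\int\phi(Z)v(X/\delta,T/\delta^2)\,dZ$ is continuous in $\delta$ and bounded by $\sup|v|$. By the intermediate value theorem we can choose $\delta$ with $\delta=\sigma+|m(\delta)|$. Lemmas 4.1 and 4.2 then give $u(0,0)/\sigma\to0$ along a subsequence, a contradiction.

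c) Let $M=\limsup_{t\to\infty}\|U(t)\|_{L^\infty}$. The mean of $v$ is conserved, so $|\bar v|\le M$. By a) we may assume $M\le M_*$. Let $K$ be as in Theorem 1.4. If $M\le K\varepsilon$, the claim holds with $2K$.

Otherwise, a limit of translates along which $|U|\to M$ equals $U_{\pm M}$, by Theorem 1.4. Hence $M=|\bar v|$. Every limit of translates with $t\to\infty$ now has $|v|\le|\bar v|$ and mean $\bar v$, and therefore $v\equiv\bar v$. By Theorem 1.4 it equals $U_{\bar v}$. So $U(t)\to U_{\bar v}$ uniformly. ∎

## 6 Discussion

**Remark 6.1.** Theorem 1.3 also covers quasilinear systems without a conservation law. Given an equation of the form (1) for $u$ alone, at a supercritical Hopf or Turing instability as in (H) or (T), add $-v^2u$ to $f$ and append $\partial_tv=\Delta v$ with $v^0=0$. Then (First) holds and $a_3$ is unchanged. We obtain global existence and an absorbing ball of radius $\mathcal O(\varepsilon)$ for all data in a fixed neighborhood of the origin. For this class of systems, this answers the question raised in [GLSZ24, Section 6].

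**Remark 6.2.** In Example 1.1 the unstable equilibria form the segment $|m|<\varepsilon$ when $\alpha=\varepsilon^2$. Its endpoints are Hopf points with $\operatorname{Re}a_2\ne0$, and for small $\varepsilon$ they lie inside our ball of initial conditions. So Theorem 1.3 gives global existence on the real line near the ends of a short unstable segment.

It does not decide what happens at the end of a long unstable segment, where $\operatorname{Re}a_2$ is of order one. There are then no stable equilibria nearby on one side, and our argument has no level at which to stop $v$.

**Remark 6.3.** In cases (H) and (C) the restrictions on $n$ enter only through Lemmas 2.1 and 2.2. The form $\Delta g(U)$ of the conservation law is used in Lemma 4.1 and in (14), and we make no claim for general fluxes. Oscillatory instabilities at a nonzero wave number are not treated.

## Appendix A. Proofs of Lemmas 4.1 and 4.2

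### A.1 The conserved mode

Let $y,F$ be bounded on $\{T\le0\}$, with $\partial_Ty=b\Delta y+\Delta F$ and $b>0$. For $0<\beta<1$ we claim that
$$\Big[y-\int\phi y\,dZ\Big]_{p,\beta}\le C[F]_{p,\beta}.\tag{18}$$

Let $\|\cdot\|_R$ be the averaged $L^p$-norm on $Q_R$, and let $\mathcal E(R)=\inf_c\|y-c\|_R$. Let $\tilde y$ solve the equation with $F\mathbf 1_{Q_R}$ in place of $F$ and with zero data at $T=-R^2$. Maximal $L^p$-regularity for the heat equation gives $\|\tilde y\|_R\le C\|F\|_R$. The difference $y-\tilde y$ solves the heat equation in $Q_R$. Hence
$$\mathcal E(\theta R)\le C\theta\,\mathcal E(R)+C_\theta\|F\|_R\qquad(0<\theta\le1/2).$$
Choose $\theta$ with $C\theta^{1-\beta}\le1/2$. The supremum of $R^{-\beta}\mathcal E(R)$ over $R\ge1$ is finite, and so it is at most $C[F]_{p,\beta}$. Summing the differences of the averages over dyadic cylinders gives (18).

**Proof of Lemma 4.1.** If $t_-$ is finite, extend $U$ and the forcing terms below by zero to $t<t_-$. The functions $v-m$ and $c_0$ then jump by at most $C\sigma^2$ at $t_-$. Before applying (18) we subtract the solution of the heat equation generated by this jump. This changes each estimate by at most $C\sigma^2$.

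First apply (18) to $y=v-m$ and $F=g(U)-g(U_m)-b(v-m)$. Since
$$|F|\le C\sigma+C\sup|U|\cdot|v-m|,$$
the last term can be absorbed. We get $[W]_{p,1/4}\le C_p\sigma$.

By (9), and by the local theory for $t\le t_-+2$, the same bound holds for $\nabla_xW$ and $\nabla_x^2W$. So $[H]_{p,1/2}\le C_p\sigma^2$.

By (10),
$$\partial_tc_0=b\Delta c_0+\Delta(H+\Delta\mathcal Sc_0).$$
To estimate $\Delta\mathcal Sc_0$ we use the variation of constants formula for $\partial_tc_0=\lambda_0c_0+\Delta H$ over a fixed unscaled time $t_1$, or from $t_-$ if $t<t_-+t_1$. The kernel of $\Delta\mathcal Se^{t_1\lambda_0}$ is a Schwartz function with $L^1$-norm at most $C/t_1$. Thus, as $\delta\to0$,
$$[\Delta_x\mathcal Sc_0]_{p,1/2}\le Ct_1^{-1}[c_0]_{p,1/2}+C(p,t_1)\sigma^2.$$

Finally, $c_0=\chi(v-m)+\delta^2\Delta_X\mathcal SW$ and $\int\phi(v-m)\,dZ=0$. Moving the operators onto $\phi$ gives $|\int\phi c_0\,dZ|\le C\sigma\delta^2$. For large $t_1$, (18) now yields $[c_0]_{p,1/2}\le C_p\delta^2$. ∎

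### A.2 The critical mode

**Proof of Lemma 4.2.** i) By (9), $W$ and all its $x$-derivatives are $O(\sigma)$. Taking $p$ large, we see that they are also $O_\infty(\sigma\delta^{-1/4})$. Hence $\mathcal N$, $H$ and their $x$-derivatives are both $O(\sigma\delta)$ and $O_\infty(\sigma\delta^{1/2})$. By (11), used over a time interval of length $\delta^{-2}$, the same is true for $s$.

Lemma 3.2 shows that a subsequence of $c_0/\sigma$ converges locally uniformly to a solution $h$ of $\partial_Th=b(0,0)\Delta h$. It remains to show that $A=\bar\Theta c_1/\sigma$ is $O_\infty(1)$ and tends to zero locally uniformly.

ii) Now let $\mathcal N_2,\mathcal N_3$ denote the Taylor terms at $U_m$. Let $n_{jj'}(k,k')$ be the symbol of $e_1\mathcal N_2(r_j\,\cdot,r_{j'}\,\cdot)$, and suppose that $j+j'\ne1$. In case (T) this symbol vanishes because of the Fourier supports, and we put $\mathcal B_{jj'}=0$. In case (H) let $\mathcal B_{jj'}$ be the bilinear multiplier with symbol
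$$\frac{n_{jj'}(k,k')}{\lambda_1(k+k')-\lambda_j(k)-\lambda_{j'}(k')},$$
the eigenvalues being taken without cut-off. The denominator is close to $i\omega_c(1-j-j')\ne0$. So $\mathcal B_{jj'}$ has a Schwartz kernel and obeys the same estimates as a product.

The function $\tilde c_1=c_1+\sum_{j+j'\ne1}\mathcal B_{jj'}(c_j,c_{j'})$ satisfies
$$\begin{aligned}(\partial_t-\lambda_1)\tilde c_1={}&e_1\big[2\mathcal N_2(r_0c_0,r_1c_1)+\mathcal N_2(2W-s,s)+\mathcal N_3(W,W,W)\big]\\&+2\sum_{j+j'\ne1}\mathcal B_{jj'}(e_j\mathcal N,c_{j'})+O(\sigma^4).\end{aligned}\tag{19}$$
Since $c_0=O(\delta^2)$, the right-hand side is $O(\sigma\delta^2)$. So Lemma 3.2 applies to $\bar\Theta\tilde c_1/\sigma=A+O_\infty(\delta^{1/2})$, and $A=O_\infty(1)$.

Along a subsequence, $A$ converges locally uniformly, $c_0/\delta^2$ converges weakly in $L^p_{\rm loc}$ to a real function $B$, and
$$\Lambda(m,\alpha)/\delta^2\to\rho,\qquad\sigma^2/\delta^2\to\tau.$$
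By (3) and $\sigma+|m|\ge c\delta$, we have $\rho\le0$ and $(\rho,\tau)\ne(0,0)$.

iii) We divide (19) by $\sigma\delta^2\Theta$ and pass to the limit. The left-hand side tends to $(\partial_T-a_0\Delta-\rho)A$.

In the slow variables all kernels on the right-hand side concentrate at the origin, as does $\mathcal K_s$. The first term therefore converges weakly to $a_2BA$, because $2\ell_1\mathcal N_2(\mathbf e,\psi)=\partial_m\lambda_1(k_c)\Theta$ at $m=0$, $\alpha=0$.

In the other terms, every contribution containing $c_0$ is $o(\sigma\delta^2)$. Since $A$ converges locally uniformly, it may be treated as a constant under the multipliers. In particular,
$$s=\sigma^2\big(A^2E_sw_2+|A|^2E_sw_0+\bar A^2E_s\bar w_2\big)+o(\sigma\delta).$$
Up to $o(1)$, what remains is $\tau$ times a sum of cubic monomials in $A,\bar A$, each multiplied by a power of $\Theta$. Nonzero powers of $\Theta$ tend weakly to zero, so only $|A|^2A$ survives. Its coefficient is $-\tau a_3$, for the following reasons.

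* In case (T) we have $E_sw_0=w_0$ and $E_sw_2=w_2$, which gives (4) directly.
* In case (H) we have $e_0\mathcal N=o(\sigma\delta)$. The $\mathcal B$-terms contribute the coefficient
$$(i\omega_c)^{-1}\big(-2n_{1,1}n_{1,-1}+4|n_{1,-1}|^2+\tfrac23|n_{-1,-1}|^2\big),$$
evaluated at $k=k'=0$. This equals the contribution of $(I-E_s)w_0$ and $(I-E_s)w_2$ to (4).

Hence the limit solves (5). It inherits the growth bounds, and so it vanishes by Lemma 2.1. ∎

## Appendix B. Proof of Proposition 4.3 in case (C)

Move $Z_*$ to the origin and put $\sigma=W^*(Z_*)\le2\delta$. By (9), $W$ and all its $x$-derivatives are $O_\infty(\sigma)$.

Let $\varphi(v)=g(0,v)$. By (First) there is a $b_2>0$ such that $\varphi'(v)=b_2v^2+o(\delta^2)$ and $|\varphi''(v)|\le C\delta$, uniformly for $|v|\le\delta$. Consequently
$$g_2=\varphi(v)-\varphi(\delta)-\varphi'(\delta)(v-\delta)+\mathcal O(|u||W|),\qquad|g_2|\le C\delta|W|^2+C|u||W|.\tag{20}$$

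i) Suppose that $u$, $\nabla_x^2W$ and all their $x$-derivatives are $O_\infty(\sigma\delta^\vartheta)$, for some $\vartheta\in[0,2]$. This is true for $\vartheta=0$. Interpolation on balls of radius $\delta^{-\vartheta/2}$ gives $\nabla_xW=O_\infty(\sigma\delta^{\vartheta/2})$.

Because $f(0,v)=0$, every term of $\mathcal N$ is a smooth function of $U$ times one of the products $W\Delta W$, $\nabla W\nabla W$, $Wu$. Hence $\mathcal N$ and its $x$-derivatives are $O_\infty(\sigma\delta^{1+\vartheta})$. By (11) the same holds for $s$. By (20),
$$H=O_\infty(\sigma\delta^{\min(2,1+\vartheta)}).$$
The variation of constants formula over a time $\delta^{-4}$, together with (12), gives
$$\nabla_x^{2+l}c_0=O_\infty\big(\sigma\delta^{\min(2,1+\vartheta)}|\log\delta|\big)\qquad(l\ge0).$$

Since $W=\mathbf ec_0+\Delta\mathcal Sc_0+s$, we may replace $\vartheta$ by $\min(2,1+\vartheta)-1/8$. Two steps give $\vartheta=7/4$. Thus
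$$W-\mathbf ec_0=O_\infty(\sigma\delta^{7/4}),\qquad\mathcal N,\ s=O_\infty(\sigma\delta^{11/4}),\qquad H=O_\infty(\sigma\delta^2).\tag{21}$$
Lemma 3.2 now applies to
$$\partial_T(c_0/\sigma)=\mathcal L_0(c_0/\sigma)+\Delta_X\big(H/(\sigma\delta^2)\big),\tag{22}$$
and a) follows.

ii) Define $\gamma$ by $\gamma w=\delta^{-2}(\varphi(\delta)-\varphi(v))$. With $V=v/\delta\in[-1,1]$ we have
$$\gamma=\tfrac13b_2(1+V+V^2)+o(1)\in[b_2/5,\,2b_2].$$
Moreover,
$$g(U)-\varphi(v)=\partial_ug(U_\delta)u+\mathcal O(\delta|u|),\qquad u=\delta^2\Delta_X\mathcal SW+s_u,$$
where $s_u$ is the $u$-component of $s$. So (2) takes the form (14), with $y_2=\mathcal SW$ and $|y_1|\le C\delta^{-2}(|s|+\delta|u|)$.

Clearly $|y_2|\le CW^*$. By (21), $|y_1(Z_*)|\le C\delta^{3/4}W^*(Z_*)$ for every sequence $Z_*$. This proves b).

iii) Let $Z_*=0$ and $v(0,0)=\delta$. The operator $\mathcal L_0$ tends to $b_2\Delta-\kappa\Delta^2$. Step i) is also valid with $\delta$ in place of $\sigma$. By (20)-(22), a subsequence of $v/\delta$ then converges to a bounded solution $V$ of (6) with $V(0)=1$. Lemma 2.2 gives $V=1$. Hence $W/\delta\to0$ locally uniformly.

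Return to $\sigma=W^*(0)$. By (20) and (21),
$$\frac{|g_2|}{\sigma\delta^2}\le C\,\frac{|W|}\delta\,\frac{|W|}\sigma+O_\infty(\delta^{3/4}).$$
This is $O_\infty(1)$ and tends to zero locally uniformly. So the forcing in (22) vanishes in the limit, and $h$ solves (7) with $b_*=b_2$ and $\kappa_*=\kappa$. ∎

## Appendix C. Proofs of Lemmas 2.1 and 2.2

For $R\ge1$ let $\phi_R=\exp(-\sqrt{1+|X/R|^2})$. Then $|\nabla^l\phi_R|\le C_lR^{-l}\phi_R$.

**Proof of Lemma 2.1.** By parabolic regularity $A\in W^{2,1}_{p,\rm loc}$, with polynomial bounds. Choose $q\ge2$ with $q>n$ and $(q-2)|\operatorname{Im}a_0|<2\sqrt{q-1}\operatorname{Re}a_0$.

Where $A=re^{i\vartheta}\ne0$, the expression $\operatorname{Re}\big(a_0\nabla A\cdot\nabla(|A|^{q-2}\bar A)\big)$ equals
$$r^{q-2}\Big[\operatorname{Re}a_0\big((q-1)|\nabla r|^2+r^2|\nabla\vartheta|^2\big)-(q-2)\operatorname{Im}a_0\ r\nabla r\cdot\nabla\vartheta\Big].$$
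By the choice of $q$, this is at least $c|A|^{q-2}|\nabla A|^2$.

Let $I=\int\phi_R|A|^q\,dX$. The term $a_2BA$ does not contribute to $I'$. Young's and Hölder's inequalities give
$$I'\le(q\rho+CR^{-2})I-c\tau R^{-2n/q}I^{1+2/q}.$$

If $\rho<0$ and $R$ is large, a nonzero $I$ would grow exponentially as $T\to-\infty$. This contradicts the polynomial bound. If $\tau>0$, then $I\le CR^{n-q}$, since otherwise $I$ would blow up in finite backward time. We let $R\to\infty$. ∎

**Proof of Lemma 2.2.** It suffices to treat $n=2$. After rescaling,
$$V_T=\Delta\mu,\qquad\mu=V^3-\Delta V.$$
By parabolic smoothing all derivatives of $V$ are bounded. Put
$$I_R=\int\phi_R|\nabla\mu|^2,\qquad\mathcal D_R=\int\phi_R\big(|\nabla V_T|^2+V^2V_T^2\big).$$

An integration by parts gives
$$P:=\int\phi_R|\nabla^2\mu|^2\le C(I_R\mathcal D_R)^{1/2}+CR^{-2}I_R.$$
Furthermore,
$$\tfrac12I_R'=-\int(\phi_RV_T+\nabla\phi_R\cdot\nabla\mu)(3V^2V_T-\Delta V_T)\le-\mathcal D_R+CR^{-1}\mathcal D_R^{1/2}(P+I_R)^{1/2}.$$
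By Young's inequality,
$$I_R'+\mathcal D_R\le CR^{-2}I_R.\tag{23}$$

Let $e=\frac12|\nabla V|^2+\frac14V^4$. For a weight $\zeta$ we have
$$\int\zeta e_T=-\int\zeta|\nabla\mu|^2-\int\mu\nabla\mu\cdot\nabla\zeta+\int\nabla\mu\cdot\nabla(\nabla V\cdot\nabla\zeta),$$
and so
$$\int\zeta|\nabla\mu|^2\le-\int\zeta e_T+C\int|\nabla\mu|\big(|\nabla\zeta|+|\nabla^2\zeta|\big).\tag{24}$$
With $\zeta=\phi_R$ this gives $\int_{T-R^2}^TI_R\le CR^2$. By (23), $I_R(T)$ and $\int_{T-R^2}^T\mathcal D_R$ are then bounded uniformly in $R$ and $T$. Letting $R\to\infty$, we find
$$\sup_T\|\nabla\mu\|_{L^2}<\infty,\qquad\int_{-\infty}^0\mathcal D\,dT<\infty,\qquad\text{where }\mathcal D=\int\big(|\nabla V_T|^2+V^2V_T^2\big).$$

Choose $T_l\to-\infty$ with $|T_l|\mathcal D(T_l)\to0$, and put $R_l=|T_l|^{1/2}$. Since $n=2$, for every $\varrho>1$ there is a function $0\le\zeta_0\in C_c^\infty$ with $\zeta_0=1$ on $\{|X|\le\varrho\}$ and $\|\nabla\zeta_0\|_{L^2}\le1/\varrho$.

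We use (24) at time $T_l$ with $\zeta=\zeta_0(X/R_l)$. Since $|e_T|\le C(|\nabla V_T|+|VV_T|)$ and $\phi_{R_l}\le\zeta+e^{-\varrho}$, we get
$$I_{R_l}(T_l)\le C_\varrho\big(R_l\mathcal D(T_l)^{1/2}+R_l^{-1}\big)+C/\varrho+Ce^{-\varrho}.$$
As $\varrho$ is arbitrary, $I_{R_l}(T_l)\to0$. By (23), $I_{R_l}(T)\le e^CI_{R_l}(T_l)\to0$ for each fixed $T$.

Thus $\nabla\mu=0$ and $V_T=0$. So $\Delta V=V^3-\mu$ with a constant $\mu$. The elliptic maximum principle gives $\sup V^3\le\mu\le\inf V^3$, and $V$ is constant. ∎
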